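\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\f}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On linearized polynomials without a common direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be $q$-linearized polynomials over $\f_{q^n}$ such that, for every $t\in\f_{q^n}$, at least one of $f-tX$ and $g-tX$ is a permutation polynomial. Such pairs describe the semifields of BEL-rank at most two. We determine all of them for every $q$ and every prime $n\ge 5$. In particular, for every prime $n\ge 7$ these semifields are isotopic to fields or generalized twisted fields. The proof rests on a factorization theorem valid for all $q$ and $n$. The same method settles a problem of Hou, \"Ozbudak and Zhou for all $q$ and all $n\ge 5$: the function $\Tr(f(x)/x)$ takes every value in $\f_q$ unless $f=aX$.
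\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $q$ be a prime power, let $F=\f_{q^n}$ with $n\ge2$, and let $\Tr$ and $\N$ be the trace and the norm from $F$ to $\f_q$. A {\em $q$-polynomial} is a polynomial $f=\sum_{i=0}^{n-1}a_iX^{q^i}\in F[X]$. We call it {\em scalar} if $f=a_0X$. Its set of {\em directions} is
\[
D(f)=\{f(x)/x:x\in F^*\}.
\]
Thus $f-tX$ is a permutation polynomial (PP) of $F$ exactly when $t\notin D(f)$. For $q=2$, Payne's theorem \cite{Payne} determines the $f$ with $|D(f)|=2^n-1$. Chou and Hou \cite{CH} solved the permutation problem for one family of quotients $f(X)/X^2$ in odd characteristic. The Hasse-Weil bound disposes of the members of small degree, and nearly all of their work concerns the degrees beyond its reach.

The same obstacle appears in a basic question about arbitrary $q$-polynomials: {\em when is $D(f)\cap D(g)=\emptyset$?} This is the intersection problem for linear sets of rank $n$ on a projective line. It is also the question of when $xg(y)-f(x)y$ is the multiplication of a presemifield. More generally, the presemifields with a multiplication
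\begin{equation}\label{1.1}
x*y=f_1(x)g_2(y)-f_2(x)g_1(y),
\end{equation}
where the $f_i$ and $g_i$ are $q$-polynomials, are, up to isotopy and a Knuth operation, those of {\em BEL-rank} at most two \cite{BEL,LS}. They include Albert's generalized twisted fields \cite{Albert}.

Earlier results fix $g$ and restrict $f$ or the field. Sheekey, Van de Voorde and Voloch \cite{SVV} and Zini and Zullo \cite{ZZ} applied the Hasse-Weil bound when $g$ is a trace or a binomial and $f$ is a trace or has degree at most about $q^{n/2}$. Hou, \"Ozbudak and Zhou \cite{HOZ} showed that the switchings of the field multiplication correspond to the $f$ with $\Tr(f(x)/x)\ne0$ on $F^*$. They found nonscalar examples for $n\le 4$ and proved that there are none if $q=p$ is prime and $n>\frac12(p-1)(p^2-p+4)$. Kyureghyan and \"Ozbudak \cite{KO} studied the case $g=-f$, in which $Xf(X)$ is a planar function.

Our results have no restriction on $q$ or on the degrees. Indices are taken in $\Z_n=\Z/n\Z$. The {\em Dickson matrix} of $f$ is $A=(a_{j-i}^{q^i})_{i,j\in\Z_n}$, and the {\em adjoint} of $f$ is the $q$-polynomial with Dickson matrix $A^{\top}$. Put
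\[
\Phi_f=\det\bigl(\diag(T_0,\dots,T_{n-1})-A\bigr)\in F[T_0,\dots,T_{n-1}].
\]

\begin{thm}\label{T1.1}
Let $f$ and $g$ be $q$-polynomials, neither of which is linear over a subfield of $F$ larger than $\f_q$. If $D(f)\cap D(g)=\emptyset$, then there are $c\in\f_q^*$ and a divisor $h>1$ of $n$ such that
\[
\Phi_f-c\,\Phi_g=\Theta_0\Theta_1\cdots\Theta_{h-1}\ne0,
\]
where $\Theta_j$ is a polynomial in the variables $T_i$ with $i\equiv j\pmod h$.
\end{thm}

The method behind Theorem~\ref{T1.1} solves the problem of \cite{HOZ} for all $n\ge5$. By the examples in \cite{HOZ}, this bound on $n$ is best possible.

\begin{thm}\label{T1.2}
Let $n\ge5$ and let $f$ be a nonscalar $q$-polynomial. Then $\Tr(f(x)/x)$, $x\in F^*$, takes every value in $\f_q$.
\end{thm}

For prime $n$ we solve the intersection problem completely. Disjointness of $D(f)$ and $D(g)$ is preserved by three operations: subtracting the same $zX$ from $f$ and $g$; replacing both by their compositional inverses when both are PPs; and replacing $g$ by its adjoint. Pairs related by a sequence of these operations are called {\em equivalent}. For $a\in F$, let $\tau_a=aX^q$, and let $\tau_a^k$ be its $k$th iterate.

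\begin{thm}\label{T1.3}
Let $n\ge5$ be a prime and let $f$ and $g$ be nonscalar $q$-polynomials. Then $D(f)\cap D(g)=\emptyset$ if and only if $(f,g)$ is equivalent to one of the following pairs, where $a,b,c\in F^*$ and $0<s,t<n$.
\begin{itemize}
\item[(i)] $f=aX^{q^s}$ and $g=bX^{q^t}$, where $\N(a)\ne\N(b)$.
\item[(ii)] $f=aX^{q^s}+bX^{q^{n-s}}$ and $g=ac^{q^s}X^{q^s}+bc^{-1}X^{q^{n-s}}$, where $\N(c)\notin\{1,\N(b/a)\}$.
\item[(iii)] $n=5$ and
\[
f=c\,(\tau_a+\tau_a^2+\kappa\tau_a^3+\kappa\tau_a^4),\qquad g=c\,(\tau_b+\tau_b^2+\lambda\tau_b^3+\lambda\tau_b^4),
\]
where $\kappa,\lambda\in\f_q\setminus\{0,1\}$, $\lambda\ne\kappa^{\pm1}$, $\N(a)=\kappa^{-2}\lambda^{-1}$ and $\N(b)=\kappa^{-1}\lambda^{-2}$.
\end{itemize}
\end{thm}

\begin{cor}\label{C1.4}
If $n\ge7$ is a prime, then every presemifield \eqref{1.1} is isotopic to a field or a generalized twisted field.
\end{cor}

\begin{cor}\label{C1.5}
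Let $q$ be odd and let $n\ge5$ be a prime. If a product of two $q$-polynomials is planar on $F$, then it equals $L\circ X^{q^s+1}\circ M$ on $F$ for some $0\le s<n$ and some bijective $q$-polynomials $L$ and $M$.
\end{cor}

\begin{rmk}\label{R1.6}\rm
\begin{itemize}
\item[(i)] For $q$ large in terms of $n$, Corollary~\ref{C1.4} would follow from Menichetti's 1996 classification of semifields of prime dimension. That classification was recently disproved by Nagy and Zhou \cite{NZ}. The corollary does not extend to $n=5$; see Remark~\ref{R6.1}.
\item[(ii)] We do not classify the pairs for composite $n$, where our results are Theorems~\ref{T1.1} and \ref{T1.2}. For even $n$, a classification would have to include all semifields of dimension two over a nucleus \cite{BEL,LS}.
\end{itemize}
\end{rmk}

The proof of Theorem~\ref{T1.3} has two parts.
\begin{itemize}
\item[(1)] If $D(f)\cap D(g)=\emptyset$, the $q+1$ members of the pencil spanned by $\Phi_f$ and $\Phi_g$ have disjoint zero sets in $F$. We bound from below the number of zeros of a member that does not factor. If no member factors, the bounds add up to $q^n+q+2$, which is too many. This replaces the Hasse-Weil bound.
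\item[(2)] For prime $n$, the factorization yields two Dickson matrices with equal proper principal minors and different determinants. We classify these by combining a theorem of Loewy with the cyclic symmetry.
\end{itemize}

Section 2 fixes the notation and quotes the results we need. The remaining sections treat the following cases.

Section 3: arbitrary $n$ (Theorem~\ref{T1.1});

Section 4: an omitted trace (Theorem~\ref{T1.2});

Section 5: prime $n$ (Theorem~\ref{T1.3});

Section 6: semifields and planar functions (Corollaries~\ref{C1.4} and \ref{C1.5}).

Part (1) is in the tradition of R\'edei's lacunary polynomials \cite{Redei,BBBSS}. Principal minors of Dickson matrices and Loewy's theorem were used by Csajb\'ok, Marino and Pepe \cite{CMP} for the opposite problem $D(f)=D(g)$. The use of the factorization in Lemma~\ref{L2.1} as a test for determinantal polynomials is due to Al Ahmadieh and Vinzant \cite{AV}. Intersecting a minimal set with its translates, as we do in Section 5, is the method of atoms for Cayley graphs \cite{Ham}.

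%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Composition of $q$-polynomials corresponds to multiplication of Dickson matrices, and $f$ is a PP if and only if its Dickson matrix is nonsingular. A Dickson matrix satisfies
\begin{equation}\label{2.1}
A_{i+1,j+1}=A_{ij}^q.
\end{equation}
A polynomial is {\em multiaffine} if it has degree at most one in each variable. A {\em form} is a multiaffine $\Phi\in F[T_0,\dots,T_{n-1}]$ that is unchanged when its coefficients are raised to the $q$th power and each $T_i$ is replaced by $T_{i+1}$. Forms make up an $\f_q$-vector space. For any $P\in F[T_0,\dots,T_{n-1}]$, put
\[
\overline P=P(X,X^q,\dots,X^{q^{n-1}})\in F[X].
\]
If $P\ne0$ has degree less than $q$ in each variable, then $\overline P\ne0$. By \eqref{2.1}, $\Phi_f$ is a form, and the set of zeros of $\overline{\Phi_f}$ in $F$ is $D(f)$.

For a form $\Phi$ and $z\in F$, define the form
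\[
\Phi^{[z]}=T_0\cdots T_{n-1}\,\Phi\bigl(z+T_0^{-1},z^q+T_1^{-1},\dots,z^{q^{n-1}}+T_{n-1}^{-1}\bigr).
\]
Its coefficient of $T_0\cdots T_{n-1}$ is $\overline\Phi(z)$. If $z\notin D(f)$, multiplicativity of the determinant gives
\begin{equation}\label{2.2}
\Phi_{(f-zX)^{-1}}=\Phi_f^{[z]}\big/\,\overline{\Phi_f}(z),
\end{equation}
where the inverse is compositional. For a multiaffine $\Phi$, write
\begin{equation}\label{2.3}
\Phi=P_{11}T_0T_1+P_{10}T_0+P_{01}T_1+P_{00},\qquad \Delta(\Phi)=P_{10}P_{01}-P_{11}P_{00},
\end{equation}
with $P_{ij}\in F[T_2,\dots,T_{n-1}]$. The rank of the matrix $(P_{ij})$ is not affected by fractional linear substitutions in the separate variables. Hence $\Delta(\Phi^{[z]})=0$ if and only if $\Delta(\Phi)=0$.

\begin{lem}\label{L2.1}
$\Delta(\Phi_f)$ is a product of two multiaffine polynomials in $T_2,\dots,T_{n-1}$.
\end{lem}

\begin{proof}
We have $\Delta(\Phi)=\partial_0\Phi\cdot\partial_1\Phi-\Phi\cdot\partial_0\partial_1\Phi$, where $\partial_i=\partial/\partial T_i$. By the Desnanot-Jacobi identity, $\Delta(\Phi_f)$ is therefore the product of two minors of $\diag(T_i)-A$. One omits row $0$ and column $1$, and the other omits row $1$ and column $0$.
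\end{proof}

For $I,J\subset\Z_n$, let $A[I,J]$ be the submatrix with rows $I$ and columns $J$, let $r(I,J)$ be its rank, and let $A[V]=A[V,V]$. The columns of $[\,\text{Id}\mid A\,]$ indexed by $I^c=\Z_n\setminus I$ in the first block and by $J$ in the second have rank $n-|I|+r(I,J)$. Submodularity of rank thus gives
\begin{equation}\label{2.4}
r(I\cap I',J\cup J')+r(I\cup I',J\cap J')\le r(I,J)+r(I',J').
\end{equation}
By \eqref{2.1}, $r(I+d,J+d)=r(I,J)$ for all $d\in\Z_n$.

The matrix $A[V]$ is {\em irreducible} if $r(I,J)\ge1$ for every partition $(I,J)$ of $V$ into nonempty sets. A {\em cut} of $A[V]$ is a partition $(I,J)$ of $V$ with $|I|,|J|\ge2$, $r(I,J)\le1$ and $r(J,I)\le1$. Matrices $M$ and $E^{-1}ME$, where $E$ is diagonal, are {\em diagonally similar}. We quote two theorems.

\begin{thm}[\cite{BBBSS,Ball}]\label{T2.2}
If a $q$-polynomial $f$ is not linear over a subfield of $F$ larger than $\f_q$, then $|D(f)|\ge q^{n-1}+1$.
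\end{thm}

\begin{thm}[\cite{Loewy}; see also \cite{CGGR}]\label{T2.3}
Let $M$ and $M'$ be square matrices of size at least $4$ over a field, with equal corresponding principal minors of all orders. If $M$ is irreducible and has no cut, then $M'$ or its transpose is diagonally similar to $M$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of arbitrary $n$}

\begin{lem}\label{L3.1}
Let $q\ge3$ and let $\Phi$ be a form with $\Delta(\Phi)\ne0$. Then $\overline\Phi$ has at least $(q^n-2q^{n-1}+q)/(q-1)$ distinct zeros in $F$.
\end{lem}

\begin{proof}
Since $\overline\Phi\ne0$ and $\deg\overline\Phi<q^n$, there is $z\in F$ with $\overline\Phi(z)\ne0$. Each nonzero root $x\in F$ of $\overline{\Phi^{[z]}}$ gives a root $z+x^{-1}$ of $\overline\Phi$. We may therefore replace $\Phi$ by $\Phi^{[z]}$, provided that we find one more zero than stated. Now $\phi=\overline\Phi$ has degree $(q^n-1)/(q-1)$.

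In the notation of \eqref{2.3}, write $\overline{P_{ij}}=p_{ij}^{q^2}$, where $p_{ij}\in F[X]$ has degree at most $(q^{n-2}-1)/(q-1)$. Put
\[
a=Xp_{11}^q+p_{10}^q,\qquad b=Xp_{01}^q+p_{00}^q,\qquad v=p_{10}p_{01}-p_{11}p_{00}.
\]
The polynomial $\Delta(\Phi)$ has degree at most $2<q$ in each variable, so $v^{q^2}=\overline{\Delta(\Phi)}\ne0$. Since $\Phi$ is a form, $\phi^q=\Phi(X^{q^n},X^q,\dots,X^{q^{n-1}})$. Hence
\begin{equation}\label{3.1}
\phi=Xa^q+b^q,\qquad \phi^q=X^{q^n}a^q+b^q.
\end{equation}
The second equation says that $\phi=X^{q^{n-1}}a+b$. Differentiating the two expressions for $\phi$, we get $a^q=X^{q^{n-1}}p_{11}^q+p_{01}^q$. Therefore
\begin{equation}\label{3.2}
a^{q+1}-p_{11}^q\phi=ap_{01}^q-bp_{11}^q=v^q.
\end{equation}

Let $w=\gcd(a,b)$, $a=wa_1$ and $b=wb_1$. Then $\phi=w^q\phi_1$, where $\phi_1=Xa_1^q+b_1^q$ is prime to $a_1$. By \eqref{3.2}, $w^q\mid v^q$, so $\deg w\le\deg v$. By \eqref{3.1}, $\phi$ divides $\phi^q-\phi=(X^{q^n}-X)a^q$, so $\phi_1$ divides $X^{q^n}-X$. Thus the number of distinct zeros of $\phi$ in $F$ is at least
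\[
\deg\phi_1\ge\frac{q^n-1}{q-1}-2q\,\frac{q^{n-2}-1}{q-1}=\frac{q^n-2q^{n-1}+q}{q-1}+1.\qedhere
\]
\end{proof}

\begin{prop}\label{P3.2}
Let $\Phi$ and $\Psi$ be forms. Assume that $\overline\Phi$ and $\overline\Psi$ have no common zero in $F$ and that together they have more than $2q^{n-1}$ zeros in $F$. Then there are $c\in\f_q^*$ and a divisor $h>1$ of $n$ such that $\Phi-c\Psi=\Theta_0\cdots\Theta_{h-1}\ne0$, where $\Theta_j$ involves only the $T_i$ with $i\equiv j\pmod h$.
\end{prop}

\begin{proof}
The hypothesis forces $q\ge3$. The zero sets in $F$ of $\overline\Phi$, $\overline\Psi$ and the $q-1$ polynomials $\overline\Phi-c\overline\Psi$, $c\in\f_q^*$, are pairwise disjoint. If $\Delta(\Phi-c\Psi)\ne0$ for all $c$, then by Lemma~\ref{L3.1} their total size exceeds
\[
2q^{n-1}+(q^n-2q^{n-1}+q)>|F|.
\]
So $\Delta(\Theta)=0$ for some $\Theta=\Phi-c\Psi$. We have $\Theta\ne0$, since $\overline\Phi$ and $\overline\Psi$ have different zero sets.

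If $\Theta$ is constant, take $h=n$. Otherwise every variable occurs in $\Theta$. As $\Theta$ is multiaffine, the sets of variables of its irreducible factors partition $\Z_n$. As $\Theta$ is a form, this partition is invariant under translation, so it consists of the residue classes modulo a divisor $h$ of $n$. Finally, $\Theta\cdot\partial_0\partial_1\Theta=\partial_0\Theta\cdot\partial_1\Theta$, and $\Theta$ divides neither of the nonzero factors on the right. Hence $\Theta$ is reducible and $h>1$.
\end{proof}

Theorem~\ref{T1.1} follows from Proposition~\ref{P3.2} and Theorem~\ref{T2.2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of an omitted trace}

We prove Theorem~\ref{T1.2}. Let $K=\f_Q$ be the largest subfield of $F$ over which $f$ is linear, and let $m=[F:K]\ge2$. Assume to the contrary that $\Tr(f(x)/x)$ omits a value. Then $\Tr_{F/K}(f(x)/x)$ omits at least $Q/q$ values of $K$. In this section, $\Phi_f$ and all forms refer to the extension $F/K$.

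Let $\mu\in K$ be an omitted value. The form $T_0+\cdots+T_{m-1}-\mu$ has $Q^{m-1}$ zeros in $F$, none of them in $D(f)$. By Theorem~\ref{T2.2} and Proposition~\ref{P3.2},
\begin{equation}\label{4.1}
\Phi_f=\Theta_0\cdots\Theta_{h-1}+c\,(T_0+\cdots+T_{m-1}-\mu),
\end{equation}
where $c\ne0$ and $1<h\mid m$. The coefficient of $T_0\cdots T_{m-1}$ in $\Phi_f$ is $1$. We may thus assume that the leading homogeneous part of $\Theta_j$ is the product of all $T_i$ with $i\equiv j\pmod h$.

\subsection{The case $m\ge5$}
Write $\Theta_0=u_0T_0+v_0$, $\Theta_1=u_1T_1+v_1$, $R=\Theta_2\cdots\Theta_{h-1}$ and $\Sigma=T_2+\cdots+T_{m-1}$. By \eqref{2.3} and \eqref{4.1},
\[
\Delta(\Phi_f)=c^2+cR\,\bigl(u_0v_1+u_1v_0-u_0u_1(\Sigma-\mu)\bigr).
\]
Its leading homogeneous part is $-c\,\Sigma\,T_2\cdots T_{m-1}$. So $\Sigma$ divides the leading part of one of the two factors in Lemma~\ref{L2.1}. That factor is multiaffine and $\Sigma$ involves all its variables, so the factor is a constant multiple of $\Sigma-\nu$ for some $\nu\in F$. Hence, over the algebraic closure of $F$,
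\begin{equation}\label{4.2}
R\,\bigl(u_0v_1+u_1v_0-(\nu-\mu)u_0u_1\bigr)=-c\ne0\quad\text{on the hyperplane }\Sigma=\nu.
\end{equation}

Consider a polynomial in at least two variables whose leading part is a nonconstant monomial. Its restriction to a hyperplane on which the sum of the variables is constant is nonconstant, and so has a zero. If $h\ge3$, this applies to $R$ and contradicts \eqref{4.2}. If $h=2$, then $m\ge6$. In that case $u_0$ has a zero with $T_2+T_4+\cdots=\nu$, and $u_1$ has a zero with $T_3+T_5+\cdots=0$. Together these contradict \eqref{4.2}.

\subsection{The case $m=3,4$}
If $m=3$ then $h=3$. If $m=4$ we may assume, by grouping the factors, that $h=2$. By \eqref{4.1}, $\Theta_j$ is the coefficient in $\Phi_f$ of the product of the two variables $T_i$ with $i\not\equiv j\pmod h$. So $f$ determines the $\Theta_j$, and then also $c$ and $\mu$. Thus at most one value is omitted. But $n\ge5>m$ gives $Q/q\ge2$, a contradiction.

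\subsection{The case $m=2$}
Here $f=aX+bX^Q$ with $b\ne0$, so $D(f)=\{a+bz:z^{Q+1}=1\}$. Also $Q=q^{n/2}\ge q^3\ge4(q-1)^2$. For $\beta\in F^*$, the function $\Tr_{F/K}(\beta z)$ on the conic $z^{Q+1}=1$ over $K$ has two simple poles. Weil's bound \cite{Weil} therefore gives $|\sum_{z^{Q+1}=1}\chi(z)|\le2\sqrt Q$ for every nontrivial additive character $\chi$ of $F$. It follows that $\Tr(a+bz)$ takes each value at least
\[
q^{-1}\bigl(Q+1-2(q-1)\sqrt Q\,\bigr)>0
\]
times. This completes the proof of Theorem~\ref{T1.2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of prime $n$}

From now on $n\ge5$ is a prime. Let $f$ and $g$ be nonscalar with $D(f)\cap D(g)=\emptyset$. Theorem~\ref{T1.1} applies, with $h=n$. The form $\Phi_f-c\,\Phi_g$ is therefore either a nonzero constant, in which case $c=1$, or
\begin{equation}\label{5.1}
\Phi_f-c\,\Phi_g=\delta\prod_{i\in\Z_n}(T_i-z^{q^i}),\qquad \delta\in\f_q^*,\ z\in F.
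\end{equation}
In the second case $\overline{\Phi_f}(z)=c\,\overline{\Phi_g}(z)$, so $z$ lies in neither $D(f)$ nor $D(g)$. We then pass to $(f-zX)^{-1}$ and $(g-zX)^{-1}$ and use \eqref{2.2}. Thus we may assume that
\begin{equation}\label{5.2}
\Phi_f-\Phi_g\ \text{is a nonzero constant}.
\end{equation}
Conversely, \eqref{5.2} implies $D(f)\cap D(g)=\emptyset$. It remains to solve \eqref{5.2}.

Let $A$ and $B$ be the Dickson matrices of $f$ and $g$. Condition \eqref{5.2} says that they have equal proper principal minors and $\det A\ne\det B$. It is preserved when $A$ and $B$ are interchanged or either one is transposed. Subtracting $a_0X$ from $f$ and $g$, we assume that both diagonals are zero. Let $S=\{s:A_{0s}\ne0\}\ne\emptyset$ be the {\em support} of $A$. We call $A$ {\em cyclic} if $S\subset\{s,-s\}$ for some $s$.

\begin{prop}\label{P5.1}
Each of $A$ and $B$ is of one of the following types.
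\begin{itemize}
\item[(a)] It is cyclic.
\item[(b)] Its support is $\{s,2s\}$ for some $s$.
\item[(c)] $n=5$, its support is $\{1,2,3,4\}$, and $(\{1,4\},\{2,3\})$ is a cut of its principal submatrix on $\{1,2,3,4\}$.
\end{itemize}
\end{prop}

In the next three lemmas we assume that $A$ is not cyclic, so that $|S|\ge2$ and $|S\cup-S|\ge4$. Let $I$ and $J$ be disjoint nonempty subsets of $\Z_n$. If $A[I,J]=0$, then $I+(S\cup\{0\})$ misses $J$, and the Cauchy-Davenport theorem gives $|I|+|S|\le n-|J|$. The same argument applies to $S\cup-S$. Writing $\ell(I,J)=r(I,J)+r(J,I)$, we obtain
\begin{align}
r(I,J)\ge1\quad&\text{if } n-|I|-|J|<|S|,\label{5.3}\\
\ell(I,J)\ge1\quad&\text{if } n-|I|-|J|\le3.\label{5.4}
\end{align}
Note that $\ell$ also satisfies \eqref{2.4}.

\begin{lem}\label{L5.2}
If $2\le|I|\le n-2$, then $r(I,I^c)\ge2$.
\end{lem}

\begin{proof}
Put $\rho(I)=r(I,I^c)$. By \eqref{2.4} and \eqref{5.3}, if $\rho(I_1)=\rho(I_2)=1$, $I_1\cap I_2\ne\emptyset$ and $I_1\cup I_2\ne\Z_n$, then $\rho(I_1\cap I_2)=\rho(I_1\cup I_2)=1$.

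Assume that the lemma fails. Transposing $A$ if necessary, let $I$ be a counterexample of least size $k$ among those for $A$ and $A^\top$. Then $k<n/2$. By minimality, distinct translates of $I$ share at most one element, so $n\ge k^2-k+1$. Suppose that $k\ge3$, and translate $I$ so that it contains distinct elements $0,u,v$. The set $Y=I\cup(I-u)$ has $\rho(Y)=1$. It meets $I'=I+v-u$ exactly in $\{v,v-u\}$, and $|Y\cup I'|=3k-3<k^2-k+1$. Hence $\rho(\{v,v-u\})=1$, contrary to minimality.

So we may take $I=\{0,s\}$. Rows $0$ and $s$ of $A$ are dependent outside the columns $0$ and $s$. This means that
\[
\alpha_1x+\beta_1f(x)=\bigl(\alpha_2x+\beta_2f(x)\bigr)^{q^s}\quad\text{for all }x\in F,
\]
with $(\beta_1,\beta_2)\ne(0,0)$. Since $A$ is not cyclic, $\beta_1\beta_2\ne0$. Thus for some $z_1,z_2\in F$ and $\gamma\in F^*$,
\begin{equation}\label{5.5}
f(x)-z_1x=\gamma\,\bigl(f(x)-z_2x\bigr)^{q^s}\quad\text{for all }x\in F.
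\end{equation}

First assume that $z_1=z_2=z$. Then $f-zX$ has rank one, say $f(x)=zx+u\Tr(vx)$ with $uv\ne0$. Hence $D(f)$ consists of $z$ and all $t\ne z$ with $\Tr(uv/(t-z))=1$. So $g-zX$ is a PP, and the nonscalar $q$-polynomial $uv\,(g-zX)^{-1}$ has no direction of trace $1$. This contradicts Theorem~\ref{T1.2}.

Now assume that $z_1\ne z_2$. Let $T=\diag(T_i)$, and let $M$, $Z_1$, $Z_2$ be the Dickson matrices of $\gamma X^{q^s}$, $z_1X$, $z_2X$. By \eqref{5.5},
\[
(\text{Id}-M)(T-A)=(T-Z_1)-M(T-Z_2).
\]
The determinant of the right side is $\prod_i(T_i-z_1^{q^i})-\N(\gamma)\prod_i(T_i-z_2^{q^i})\ne0$. With \eqref{5.2}, this gives
\[
\Phi_g=\sum_{j=1}^3c_j\prod_{i}L_{ji},\qquad c_1c_2c_3\ne0,
\]
where $L_{1i}=T_i-z_1^{q^i}$, $L_{2i}=T_i-z_2^{q^i}$ and $L_{3i}=1$. Homogenize each variable separately, so that $L_{1i},L_{2i},L_{3i}$ are pairwise independent linear forms in the $i$th pair of variables. By the Cauchy-Binet formula,
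\[
\Delta(\Phi_g)=\sum_{j<j'}c_{jj'}\prod_{i=2}^{n-1}L_{ji}L_{j'i},\qquad c_{jj'}\ne0.
\]

Let $P$ be one of the two factors given by Lemma~\ref{L2.1}, and let $P_j$ be its restriction to the zero of $L_{j2}$. Only one term of $\Delta(\Phi_g)$ survives this restriction. Hence $P_j$ is a nonzero multiple of $\prod_{i=3}^{n-1}H_{ji}$, where $H_{ji}\in\{L_{1i},L_{2i},L_{3i}\}$ and $H_{ji}\ne L_{ji}$. In particular, for no $i$ are $H_{1i},H_{2i},H_{3i}$ all equal.

Since $P$ is linear in the pair with index $2$, there is a linear relation among $P_1,P_2,P_3$ with three nonzero coefficients. One of $H_{13},H_{23},H_{33}$, say $H_{13}$, differs from the other two. Restricting the relation to its zero gives $H_{24}=H_{34}$. The relation then shows that $H_{24}$ divides $P_1$. So $H_{14}=H_{24}=H_{34}$, a contradiction.
\end{proof}

\begin{lem}\label{L5.3}
If $A[\Z_n\setminus\{0\}]$ has a cut, then it has a cut $(I,J)$ with $I=\{s,-s\}$.
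\end{lem}

\begin{proof}
Choose a cut $(I,J)$ with $|I|$ minimal, and let $j\in I$. Translating by $j$ gives a cut of $A[\Z_n\setminus\{j\}]$. Call its parts $I'$ and $J'$, where $0\in I'$. Both have at least $|I|$ elements. By \eqref{2.4},
\begin{align}
\ell(I\cap J',J\cup I')+\ell(I\cup J',J\cap I')&\le4,\label{5.6}\\
\ell(I\cap I',J\cup J')+\ell(I\cup I',J\cap J')&\le4.\label{5.7}
\end{align}
The four pairs of sets shown here partition, in order, the complements of $\{j\}$, $\{0\}$, $\{0,j\}$ and $\emptyset$. By \eqref{5.7}, \eqref{5.4} and Lemma~\ref{L5.2}, either $I\cap I'=\emptyset$ or $|J\cap J'|\le1$.

Suppose that $|I|\ge3$. In either case we get $|I\cap J'|\ge2$ and $J\cap I'\ne\emptyset$. By \eqref{5.6} and \eqref{5.3}, $(I\cap J',J\cup I')$ is then a cut of $A[\Z_n\setminus\{j\}]$. This contradicts minimality, as $j\notin J'$. So $I=\{s,t\}$.

Let $Y=\{0,s,t\}$. There are a nonzero row vector $p$ and a nonzero column vector $u$, both supported on $I$, such that $pA$ and $Au$ are supported on $Y$. By Lemma~\ref{L5.2}, $(Au)_0\ne0$. We may assume that $p_s\ne0$. For $d\in I$, let $u^{(d)}=(u_{i-d}^{q^d})_i$. By \eqref{2.1}, $Au^{(d)}=(Au)^{(d)}$. If $Y\cap(I+d)=\emptyset$, then
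\[
0=(pA)\,u^{(d)}=p\,(Au)^{(d)}=p_d\,(Au)_0^{q^d},
\]
so $p_d=0$. Taking $d=s$, we conclude that $t=-s$ or $t=2s$. If $t=2s$, then $I+t=\{3s,4s\}$ misses $Y$, so $p_t=0$. Then row $s$ of $A$ is supported on $\{0,2s\}$, and $A$ is cyclic. Therefore $t=-s$.
\end{proof}

\begin{lem}\label{L5.4}
Let $n\ge7$. Assume that $A$ is not of type {\rm(b)} and that $\{s,-s\}$ is a part of a cut of $A[\Z_n\setminus\{0\}]$. Then $S\cup-S=\Z_n\setminus\{0\}$, and $A[\Z_n\setminus\{0,s\}]$ is irreducible and has no cut.
\end{lem}

\begin{proof}
Renaming the index $is$ as $i$, we take $s=1$. Since $S\not\subset\{1,2\}$ and $S\not\subset\{-1,-2\}$, neither of the rows $\pm1$ vanishes outside the columns $0,\pm1$. Hence, for every $i$,
\begin{equation}\label{5.8}
\text{row $i+1$ is a nonzero multiple of row $i-1$ outside the columns $i$, $i\pm1$.}
\end{equation}
The same holds for $A^\top$. Thus $j-1\in S$ if and only if $j+1\in S$, for $2\le j\le n-2$. So $S$ contains all odd or all even elements of $\{1,\dots,n-1\}$. This proves the first claim. It also gives $|S|\ge3$, so irreducibility follows from \eqref{5.3}.

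Suppose that $(I,J)$ is a cut of $A[\Z_n\setminus\{0,1\}]$ with $-1\in I$. By \eqref{5.8}, $(I\cup\{1\},J)$ is a cut of $A[\Z_n\setminus\{0\}]$. If $2\in I$ or $-2\in I$, then \eqref{5.8} gives $r(I\cup\{0,1\},J)\le1$, contrary to Lemma~\ref{L5.2}. So $\pm2\in J$.

Choose $k\in I\setminus\{-1\}$. Transposing $A$ if necessary, we have $A_{2k}\ne0$. By \eqref{5.8}, there are $c$ and $c'$ such that $A_{0j}=cA_{2j}$ for $j\ne0,1,2$ and $A_{0j}=c'A_{-2,j}$ for $j\ne0,-1,-2$. Since $r(\{2,-2\},\{1,k\})\le1$,
\[
A_{01}A_{2k}=c'A_{-2,1}A_{2k}=c'A_{-2,k}A_{21}=A_{0k}A_{21}=cA_{21}A_{2k}.
\]
So $A_{0j}=cA_{2j}$ for all $j\ne0,2$, which again contradicts Lemma~\ref{L5.2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P5.1}]
Assume that $A$ is of none of the three types. If $n=5$, then $A[\Z_5\setminus\{0\}]$ has no cut. Indeed, by Lemma~\ref{L5.3}, $(\{1,4\},\{2,3\})$ would be one. The block $A[\{1,4\},\{2,3\}]$ has the zero pattern of $\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$. Having rank one, it has either no zero entry, which is type (c), or a zero row or column, which is type (b).

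Let $\Gamma$ be the graph on $\Z_n$ in which $i$ and $j$ are adjacent when $j-i\in S\cup-S$. If $A[\Z_n\setminus\{0\}]$ has no cut, let $V=\Z_n\setminus\{0\}$. Otherwise $n\ge7$, and we let $V=\Z_n\setminus\{0,s\}$ as in Lemma~\ref{L5.4}. In both cases $A[V]$ is irreducible and has no cut.

Every pair of indices and every chordless cycle of $\Gamma$ lies in a translate of $V$. In the first case this holds because $\Gamma$ has valency at least $4$, so that a Hamiltonian cycle has a chord. In the second case $\Gamma$ is complete, and any three indices miss some set $\{i,i+s\}$ because $n\ge7$.

By Theorem~\ref{T2.3}, after transposing $B$ if necessary, $B[V]$ is diagonally similar to $A[V]$. By \eqref{2.1}, the same holds on every translate of $V$. In particular, $A$ and $B$ have the same zero entries. For adjacent $i$ and $j$, let $\epsilon_{ij}=B_{ij}/A_{ij}$ if $A_{ij}\ne0$, and $\epsilon_{ij}=A_{ji}/B_{ji}$ otherwise. Then $\epsilon_{ij}\epsilon_{ji}=1$. The product of the $\epsilon_{ij}$ is $1$ around every chordless cycle, and hence around every cycle. So $\epsilon_{ij}=d_j/d_i$ for some $d_i\in F^*$. Thus $B$ is diagonally similar to $A$, contrary to $\det A\ne\det B$.
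\end{proof}

We now go through the three types. Those of order two among the principal minors are all zero in type (b) and all nonzero in type (c).

\subsection{The case of type (b)}
Assume that $A$ has support $\{1,2\}$, after renaming the indices. Let
\[
\nu=\prod_iA_{i,i+1},\qquad \omega_i=-\frac{A_{i-1,i+1}}{A_{i-1,i}A_{i,i+1}}.
\]
For $\emptyset\ne Y\subsetneq\Z_n$, consider a permutation of $Y^c$ that moves each element forward by $1$ or $2$. Its total displacement is less than $2n$, so it is one cycle that goes around $\Z_n$ once. Hence
\[
\det A[Y^c]=\begin{cases}\nu\prod_{i\in Y}\omega_i&\text{if $Y$ contains no two consecutive indices},\\0&\text{otherwise}.\end{cases}
\]
Similarly, $\det A=\nu-\nu^2\prod_i\omega_i$.

The matrix $B$ is not of type (c). It is not cyclic either, since a cyclic matrix whose principal minors of order two vanish has no nonzero proper principal minor. So $B$ has support $\{t,2t\}$. Comparing the minors of order $n-2$ gives $t=\pm1$, and after transposing $B$ we have $t=1$. The minors with $Y=\{i\}$ and $Y=\{0,2\}$ determine $\nu$ and all $\omega_i$. Hence $\det A=\det B$, a contradiction. So type (b) does not occur.

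A cyclic matrix has a vanishing principal minor of order two. Therefore $A$ and $B$ are both of type (a) or both of type (c).

\subsection{The case of type (a)}
Let $f=aX^{q^s}+bX^{q^{n-s}}$, where one of $a$ and $b$ may be zero. Then $\det A=\N(a)+\N(b)$, and the proper principal minors of $A$ depend only on the products $A_{i,i+s}A_{i+s,i}=(ab^{q^s})^{q^i}$. If these vanish, then $f$ and $g$ are monomials, and \eqref{5.2} is equivalent to (i). Otherwise the proper minors agree exactly when $g=ac^{q^s}X^{q^s}+bc^{-1}X^{q^{n-s}}$ for some $c\in F^*$. Then
\[
\det A-\det B=\bigl(1-\N(c)\bigr)\bigl(\N(a)-\N(b/c)\bigr),
\]
so \eqref{5.2} is equivalent to (ii).

\subsection{The case of type (c)}
Define $a$ and $c$ by $a^q=a_2/a_1$ and $c=a_1/a$. Then $f=c\,(\tau_a+\tau_a^2+\kappa\tau_a^3+\kappa'\tau_a^4)$ with $\kappa,\kappa'\in F^*$. The first cut condition, $A_{12}A_{43}=A_{13}A_{42}$, gives $\kappa'=\kappa$. The second, $A_{21}A_{34}=A_{24}A_{31}$, then gives $\kappa\in\f_q$.

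Let $\nu=\N(a)$ and $m=\kappa\nu$, and divide row $i$ of $A$ by $c^{q^i}$. In the resulting matrix, every $2$-cycle has weight $m$. The two $3$-cycles on $\{0,1,2\}$ have weights $m$ (for $0\to1\to2\to0$) and $m^2$. Those on $\{0,1,3\}$ have weights $m/\kappa$ and $\kappa m^2$. Up to translation of the index set, the principal minors are as follows.
\[
\begin{tabular}{c|c}
index set & minor\\ \hline
$\{i,j\}$ & $-m$\\
$\{0,1,2\}$ & $m+m^2$\\
$\{0,1,3\}$ & $m/\kappa+\kappa m^2$\\
$\{0,1,2,3\}$ & $m^2-(1+m)(m/\kappa+\kappa m^2)$\\
$\Z_5$ & $\nu(1+\nu)(1+\kappa^5\nu^2)$
\end{tabular}
\]
The last line comes from the factorization $\tau_a(1+\tau_a)(1+\kappa\tau_a^2)$.

On any three indices, the weights of the two $3$-cycles have the same sum and the same product in $A$ as in $B$. Replacing $g$ by its adjoint if necessary, we may therefore assume that $A_{01}A_{12}A_{20}=B_{01}B_{12}B_{20}$. Write $g=c'(\tau_b+\tau_b^2+\lambda\tau_b^3+\lambda\tau_b^4)$ and $m'=\lambda\N(b)$. The minors of order two give $c'/c\in\f_q$ and $(c'/c)^2m'=m$. Our assumption gives $(c'/c)^3m'=m$. So $c'=c$ and $m'=m$.

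The cycles on $\{0,1,3\}$ now give $m/\lambda\in\{m/\kappa,\kappa m^2\}$. If $\lambda=\kappa$, the determinants agree. Hence $m=1/(\kappa\lambda)$, which gives the values of $\N(a)$ and $\N(b)$ in (iii).

Conversely, for these values $m/\kappa+\kappa m^2=m^2(\kappa+\lambda)$ is symmetric in $\kappa$ and $\lambda$, so all proper principal minors agree. Moreover $\det A=\N(c)\,m^4(\kappa^2\lambda+1)(\lambda^2+\kappa)$, whence
\[
\det A-\det B=\N(c)\,m^4(\kappa-\lambda)(1-\kappa\lambda)(1-\kappa)(1-\lambda).
\]
So \eqref{5.2} is equivalent to (iii). This completes the proof of Theorem~\ref{T1.3}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cases of semifields and planar functions}

\begin{proof}[Proof of Corollary~\ref{C1.4}]
Since \eqref{1.1} has no zero divisors, $U=\{(f_1(x),f_2(x)):x\in F\}$ and $W=\{(g_1(y),g_2(y)):y\in F\}$ are $n$-dimensional over $\f_q$, and their nonzero vectors define disjoint subsets of $\mathbb P^1(F)$. A change of coordinates in $F^2$ multiplies \eqref{1.1} by a constant. If one of the subsets is a single point, we may assume that $f_2=0$ or $g_1=0$, and we have an isotope of $F$.

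Otherwise each subset has between $q^{n-1}+1$ and $(q^n-1)/(q-1)$ points. The lower bound forces $q\ge3$, and the upper bound then leaves a point outside both. We move it to $(0:1)$. Up to isotopy, $x*y=xg(y)-f(x)y$ with $f$ and $g$ nonscalar.

The reductions at the start of Section 5 are changes of coordinates, and no adjoint was taken in type (a). So we may assume that $(f,g)$ is as in (i) or (ii). In case (i), $x*y=bxy^{q^t}-ax^{q^s}y$, which is an isotope of a generalized twisted field or a field. In case (ii),
\[
x*y=aP-bc^{-1}P^{q^{n-s}},\qquad P=c^{q^s}xy^{q^s}-x^{q^s}y,
\]
which is an isotope of the multiplication $P$ from case (i).
\end{proof}

\begin{rmk}\label{R6.1}\rm
The pairs in (iii) exist for every $q\ge5$. Their presemifields are not isotopic over $\f_q$ to a field or a generalized twisted field. Indeed, after extending scalars to $F$, left multiplication by $x=(x_i)$ has matrix $\diag(x)B-\diag(Ax)$. Since $\Phi_f$ vanishes at $T_i=(Ax)_i/x_i$, \eqref{5.2} shows that its determinant is a nonzero multiple of $x_0\cdots x_4$. Where exactly four of these factors vanish, the matrix has rank $4$. For a field or a twisted field $xy-cx^{q^s}y^{q^t}$, the determinant has the same shape, but the corresponding rank is at most $2$. We have not compared these presemifields with those of \cite{NZ}.
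\end{rmk}

\begin{proof}[Proof of Corollary~\ref{C1.5}]
A planar quadratic map has no nonzero root, so both factors are PPs. We may therefore take the product to be $Xf(X)$. It is planar exactly when $D(f)\cap D(-f)=\emptyset$. If $f$ is scalar, the claim holds with $s=0$. Otherwise we apply Section 5 with $g=-f$, noting that $\Phi_g(T)=-\Phi_f(-T)$.

If \eqref{5.2} holds for $(f,-f)$, then the proper principal minors of odd order vanish. In type (c) this would give $m=-1$ and $\kappa+\lambda=0$, so $\{\kappa,\lambda\}=\{1,-1\}$, which is excluded. Hence $f=aX^{q^s}+bX^{q^{n-s}}$, and
\[
xf(x)=ax^{q^s+1}+b\,(x^{q^s+1})^{q^{n-s}}.
\]
If \eqref{5.1} holds with $z=0$, the same argument applies to the inverse of $f$.

Finally, let \eqref{5.1} hold with $z\ne0$. Replacing $T$ by $-T$ gives a second, independent equation. So $\Phi_f$ is a linear combination of $\prod_i(T_i-z^{q^i})$ and $\prod_i(T_i+z^{q^i})$. Put $w=1/(2z)$. By \eqref{2.2}, the Dickson matrix of $(f-zX)^{-1}+wX$ has no nonzero proper principal minor. By Section 5, this polynomial is a monomial $aX^{q^s}$. With $u=f(x)-zx$ we get $x=au^{q^s}-wu$ and $f(x)=z(au^{q^s}+wu)$. Hence
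\[
xf(x)=z\bigl(a^2(u^2)^{q^s}-w^2u^2\bigr).
\]
In each case the outer linear map is bijective, because the differences of a planar function cover $F$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
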